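\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\qp}{\varpi}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hU}{\widehat{U}}
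\newcommand{\hB}{\widehat{B}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\val}{val}

\title{Open Richardson varieties in affine flag varieties\\ of Kac-Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The affine Weyl semi-group $W^+$ of a Kac-Moody group carries a Bruhat order, a length function and $R$-polynomials. All three are modelled on the geometry expected of intersections of opposite affine Schubert cells. We show that outside finite type these intersections can be empty for comparable elements, and we replace them with completed ones. For every symmetrizable Kac-Moody group and all $y\leq x$ in $W^+$, we prove that the completed intersection is a smooth irreducible complex variety of dimension $\ell(x)-\ell(y)$. For spherical $x$, we prove that it is empty when $y\not\leq x$, and that the Bruhat order is the closure order on Iwahori double cosets. The proofs use rational curves in the thick flag scheme of a Kac-Moody group with one more simple root.
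\end{abstract}

\section{Introduction}

\subsection{The reductive case and its expected extension}

\paragraph{Open Richardson varieties}
Let $G$ be a complex reductive group with Weyl group $W$ and coweight lattice $Y$. Let $I\subset G(\C[\![\qp]\!])$ and $I_\infty\subset G(\C[\qp^{-1}])$ be opposite Iwahori subgroups. Two elements $x,y$ of $Y\rtimes W$ define the open Richardson variety
\begin{equation}\label{eq:naive}
(IxI\cap I_\infty yI)/I.
\end{equation}
It is non-empty exactly when $y\leq x$, that is, when $IyI$ lies in the closure of $IxI$. It is then smooth and irreducible of dimension $\ell(x)-\ell(y)$, and over a finite field its points are counted by the polynomial $R_{x,y}$ of \cite{KL}. Geometric Kazhdan-Lusztig theory starts from these facts.

\paragraph{Kac-Moody groups}
When $G$ is a Kac-Moody group, $Y\rtimes W$ is replaced by the semi-group $W^+=Y^+\rtimes W$, where $Y^+$ is the integral Tits cone. The combinatorial side of the picture now exists. Braverman, Kazhdan and Patnaik \cite{BKP} defined a relation $\leq$ on $W^+$, and Muthiah \cite{Mu18} proved that it is an order. Muthiah and Orr \cite{MO} found a compatible $\Z$-valued length $\ell$, and Philippe \cite{Ph} proved that it is a grading. Following a strategy of Muthiah \cite{Mu19}, H\'ebert and Philippe \cite{HP} used the twin masures of \cite{BHR} to define polynomials $R_{x,y}$ when $x$ is \emph{spherical}, meaning that its coweight has finite stabilizer in $W$.

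The geometric side has remained conjectural. Muthiah and Orr \cite[\S 8]{MO} formulate conjectures relating $\ell$ to the sets \eqref{eq:naive} and ask for a geometric description of these sets. The polynomials of \cite{HP} count a part of \eqref{eq:naive}, conjecturally all of it. In this paper we construct varieties with the expected properties.

\subsection{Open Richardson varieties in the Kac-Moody case}

\paragraph{The uncompleted intersections are too small}
The first observation is that the set \eqref{eq:naive}, formed in the minimal Kac-Moody group as in \cite{HP}, cannot play this role.

\begin{Proposition}[see Proposition~\ref{p:empty}]\label{p:intro}
Suppose that $G$ is symmetrizable and not of finite type. There are spherical elements $y<x$ such that \eqref{eq:naive} is empty over every field. For these elements the polynomial $R_{x,y}$ of \cite{HP} is zero.
\end{Proposition}

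\paragraph{Completed intersections}
In the reductive case a point $gI$ defines a parabolic bundle on $\PP^1$. It lies in $I_\infty yI/I$ if and only if this bundle has a Harder-Narasimhan flag of type $y$, and the flag is then unique. For a Kac-Moody group we take this as the definition of the opposite cell. We form the Iwahori subgroup $I$ in the group completed along the positive roots, and we let the flag take its values in Kashiwara's thick flag scheme $\cB$. This gives a set $\cR_{x,y}$ of pairs $(gI,\sigma)$, where $g\in IxI$ and $\sigma$ is a flag of type $y$ for $g$ (Definition~\ref{d:R}). For reductive $G$ it coincides with \eqref{eq:naive}, and in general every point of \eqref{eq:naive} comes from a point of $\cR_{x,y}$ (Proposition~\ref{p:compare}).

From now on $G$ is symmetrizable and the base field is $\C$.

\begin{Theorem}[see Theorems~\ref{t:smooth} and \ref{t:order}]\label{t:A}
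Let $x,y\in W^+$ with $y\leq x$. Then $\cR_{x,y}$ is the set of points of a non-empty smooth irreducible variety of dimension $\ell(x)-\ell(y)$.
\end{Theorem}

In the next statement, closures are taken in the topology defined by bounds on the poles of matrix coefficients (see \S\ref{ss:order}).

\begin{Theorem}[see Theorem~\ref{t:order}]\label{t:B}
Let $x,y\in W^+$ with $x$ spherical. Then
\[y\leq x\iff IyI\subset\overline{IxI}\iff \cR_{x,y}\neq\emptyset .\]
\end{Theorem}

The hypothesis on $x$ is the one made in \cite{HP}, and it cannot be dropped (Remark~\ref{r:sharp}). It follows that for spherical $x$ the virtual Poincar\'e polynomial of $\cR_{x,y}$ is non-zero exactly when $y\leq x$, and is then monic of degree $\ell(x)-\ell(y)$ (Corollary~\ref{c:R}). By Proposition~\ref{p:intro}, the polynomials of \cite{HP} do not have this property.

\paragraph{Method}
The usual proofs rely on affine simple reflections or on the finite dimension of Schubert cells. Neither is available here. Instead we add a node $\star$ to the Dynkin diagram, joined to the other nodes according to the dominant coweight $\lambda$ of $x$. A Hecke modification of type $\lambda$ then becomes a transversal intersection of a curve with the new Schubert divisor. This describes $\cR_{x,y}$ by rational curves in the flag scheme of the larger group, with Schubert conditions at $0$ and $\infty$. Homogeneity of that flag scheme gives smoothness and irreducibility.

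To pass from a point of $\cR_{x,y}$ to the relation $y\leq x$, we degenerate the curve to a chain of torus orbits. This only gives a relation in the semi-infinite order. Turning it into a Bruhat relation is the main combinatorial step (Theorem~\ref{t:dominant}), and the only place where $x$ has to be spherical.

\paragraph{Earlier work}
Slices for the affine Grassmannian, rather than the affine flag variety, were proposed in affine type by Braverman and Finkelberg \cite{BF}, and for quivers by Braverman, Finkelberg and Nakajima \cite{BFN}. Including a Borel reduction among the data follows \cite{BFN}. Patnaik \cite{Pa} proved finiteness of a variant of \eqref{eq:naive} over finite fields in affine type. Bouthier and Vasserot \cite{BV} study the affine Grassmannian as a stack, and Davis, Losev and Morton-Ferguson \cite{DLM} construct a bar operation on the Hecke algebra side. To our knowledge, Theorems~\ref{t:A} and \ref{t:B} are new in every infinite type.

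Our main external input is the theorem of Braverman, Finkelberg and Gaitsgory \cite{BFG} on based maps to thick flag schemes. Encoding a dominant weight by an extra node is Crawley-Boevey's device for quiver varieties \cite{CB}. The product decomposition in Lemma~\ref{l:ev} is that of \cite[Appendix]{KL}. In finite type, the use of chains of invariant curves and of Demazure products to describe degrees of curves goes back to \cite{FW} and \cite{BM}. For affine Weyl groups, the comparison between the Bruhat and semi-infinite orders is known, see \cite{Sch}.

\paragraph{Going further}
We do not construct $P$-polynomials. That would require closures of the varieties $\cR_{x,y}$, which by \cite{BF} should have strata not indexed by $W^+$. We also leave open whether $\sigma$ is determined by $gI$ in infinite type, and whether $\cR_{x,y}$ has a polynomial point count over finite fields.

\paragraph{Organization of the paper}
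Section~\ref{s:order} is combinatorial and compares the Bruhat order with the semi-infinite order. Section~\ref{s:curves} deals with rational curves in $\cB$. In Section~\ref{s:main} we define $\cR_{x,y}$, describe it by rational curves, and prove the main theorems.

\tableofcontents

\section{The affine Bruhat order and the semi-infinite order}\label{s:order}

\subsection{Definitions and notations}

\paragraph{Root datum}
Fix a Kac-Moody root datum $(A,X,Y,(\alpha_j)_{j\in J},(\alpha_j^\vee)_{j\in J})$ in which the simple roots, and the simple coroots, are linearly independent. We assume that $A$ is symmetrizable and that $Y/Q^\vee$ is torsion-free, where $Q^\vee$ is the coroot lattice. Let $W$ be the Weyl group, $\Phi=\Phi_+\sqcup\Phi_-$ the set of real roots, and $Q^\vee_+=\sum_j\Z_{\geq0}\alpha_j^\vee$. We write $\mu\leq_Q\nu$ if $\nu-\mu\in Q_+^\vee$.

The monoid $X^{++}$ of dominant weights is finitely generated and generates $X$. A coweight lies in $Q^\vee_+$ if and only if it is non-negative on $X^{++}$. We fix $\rho\in X$ with $\langle\alpha_j^\vee,\rho\rangle=1$ for all $j$, and put $\hgt=\langle\,\cdot\,,\rho\rangle$. Recall that $\ell(s_\gamma)\leq2\hgt\gamma^\vee$ for $\gamma\in\Phi_+$.

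For $\lambda\in Y$ dominant, $W_\lambda$ is its stabilizer and $W^\lambda$ is the set of minimal representatives of $W/W_\lambda$. The \emph{Demazure product} $u*v$ is the greatest element of $\{u'v'\mid u'\leq u,\ v'\leq v\}$. It is associative.

\paragraph{Affine roots}
The group $Y\rtimes W$, whose elements we write $\qp^\nu v$, acts on $\Phi\times\Z$ by
\[\qp^\nu v\cdot(\gamma,n)=(v\gamma,\,n+\langle\nu,v\gamma\rangle).\]
The affine root $(\gamma,n)$ is \emph{positive} if $n>0$, or if $n=0$ and $\gamma\in\Phi_+$. Its reflection is $s_{(\gamma,n)}=\qp^{n\gamma^\vee}s_\gamma$. For $z=\qp^\nu v$, $\alpha=(\gamma,n)$ and $k=\langle\nu,\gamma\rangle-n$, we have
\begin{equation}\label{eq:step}
s_\alpha z=\qp^{\nu-k\gamma^\vee}s_\gamma v,\qquad z^{-1}\alpha<0\iff k\geq1\text{ or }(k=0\text{ and }v^{-1}\gamma<0).
\end{equation}

\paragraph{Affine Bruhat order}
Let $Y^+$ be the set of $W$-conjugates of dominant coweights and let $W^+=Y^+\rtimes W$. The \emph{Bruhat order} on $W^+$ is generated by the relations $s_\alpha z<z$ for $\alpha>0$ and $z^{-1}\alpha<0$. In such a relation the coweight of $s_\alpha z$ lies between $\nu$ and $s_\gamma\nu$. Spherical coweights are those in the interior of the Tits cone, which is convex. Hence every element below a spherical element is spherical.

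Each $x\in W^+$ has a unique \emph{normal form} $x=a\qp^\lambda b$ with $\lambda$ dominant, $a\in W^\lambda$ and $b\in W$. The length of \cite{MO} is given by
\begin{equation}\label{eq:length}
\ell(a\qp^\lambda b)=2\hgt\lambda-\ell(a)+\ell(b),
\end{equation}
see \cite{Ph}. By \cite[Theorem 1.1]{MO}, $y<x$ implies $\ell(y)<\ell(x)$.

\begin{Lemma}\label{l:lifting}
Let $\lambda,\mu$ be dominant, $a\in W^\lambda$, $c\in W^\mu$, $b,d\in W$ and $z\in W^+$.
\begin{enumerate}
\item If $\qp^\mu d\leq z$ and $c'\leq c$, then $c\qp^\mu d\leq c'z$.
\item If $z\leq a\qp^\lambda$ and $b'\leq b$, then $zb'\leq a\qp^\lambda b$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $s\in W$ be a simple reflection and let $z_1=s_\alpha z_2<z_2$ with $\alpha>0$. If $z_1\neq sz_2$, then $s\alpha>0$, so $sz_1<sz_2$. If $z_1\neq z_2s$, then $sz_2^{-1}\alpha<0$, so $z_1s<z_2s$. It follows that $z\mapsto\min(z,sz)$ and $z\mapsto\max(z,zs)$ preserve the order.

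By \eqref{eq:length}, the successive letters of a reduced word for $c$ lower $\qp^\mu d$, and those of a reduced word for $b$ raise $a\qp^\lambda$. Apply the two maps letter by letter, following a subword for $c'$ or $b'$ on the other side.
\end{proof}

\subsection{The semi-infinite order}

The \emph{semi-infinite order} $\preceq$ on $Y\rtimes W$ is generated by the relations $s_\alpha z\prec z$ for $\alpha\in\Phi_+\times\Z$ and $z^{-1}\alpha<0$. It is invariant under left multiplication by $Y$. By \eqref{eq:step}, for $\gamma\in\Phi_+$, $v'\leq v$ and $\mu\leq_Q\nu$ we have
\begin{equation}\label{eq:moves}
\qp^{\nu-\gamma^\vee}s_\gamma v\preceq\qp^\nu v,\qquad \qp^\nu v'\preceq\qp^\nu v,\qquad \qp^\mu v\preceq\qp^\nu v.
\end{equation}
The third relation follows from the first two, applied with simple roots.

Put $\ell^\infty(\qp^\nu v)=2\hgt\nu+\ell(v)$. By \eqref{eq:step}, $\ell^\infty$ is non-decreasing for $\preceq$. Since $\hgt(a\lambda)\leq\hgt\lambda-\ell(a)$ for $a\in W^\lambda$, we also have $\ell^\infty\leq\ell$ on $W^+$.

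An \emph{increasing chain} from $v\in W$ is a sequence $v<s_{\gamma_1}v<\dots<s_{\gamma_r}\cdots s_{\gamma_1}v$ with $\gamma_k\in\Phi_+$ and $r\geq0$. Its \emph{weight} is $\sum_k\gamma_k^\vee$. Let $C_\beta(v)$ be the set of end points of increasing chains from $v$ of weight $\leq_Q\beta$.

\begin{Lemma}\label{l:normal}
Let $v,w\in W$ and $\beta\in Y$.
\begin{enumerate}
\item If $w\in C_\beta(1)$, then $w*v\in C_\beta(v)$.
\item We have $\qp^{-\beta}w\preceq v$ if and only if $w$ lies below an element of $C_\beta(v)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. By induction on $\ell(v)$ and concatenation of chains, it is enough to prove the following: if $w=s_\gamma v>v$ and $s$ is a simple reflection, then $w*s\in C_{\gamma^\vee}(v*s)$.

If $w=vs$, then $w*s=v*s$. Otherwise $ws=s_\gamma vs>vs$. This settles the case where $s$ is a right descent of both $v$ and $w$, or of neither. In the remaining case we exchange $(v,w)$ with $(vs,ws)$ if necessary, so that $vs>v$ and $ws<w$. We must show that $w\in C_{\gamma^\vee}(vs)$.

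Write $vs=s_\delta v$ with $\delta\in\Phi_+$. Then $\delta\neq\gamma$ and $s_\gamma\delta<0$. Let $\theta,\theta'\in\Phi_+$ be the canonical simple roots of the dihedral group $W'=\langle s_\gamma,s_\delta\rangle$. The rotation subgroup of $W'$ is cyclic of order $2,3,4,6$ or $\infty$, so its only generators are $(s_\theta s_{\theta'})^{\pm1}$. We may therefore suppose that $s_\gamma s_\delta=s_\theta s_{\theta'}$, which gives $w=s_\theta s_{\theta'}vs$. Since $s_\gamma\delta<0$, the root $\gamma$ is not simple for $W'$, and so $\theta^\vee+\theta'^\vee\leq_Q\gamma^\vee$.

By Dyer's theorem \cite{Dy}, the directed Bruhat graph induced on the coset $W'v$ is that of $W'$. The chain $vs<ws<w$ thus shows that the length relative to $W'$ rises by at least two from $vs$ to $w$. Hence $vs<s_{\theta'}vs<w$, as required.

2. The condition is sufficient by \eqref{eq:moves}. For the converse we use induction on the number of steps \eqref{eq:step} leading from $v$ to $\qp^{-\beta}w$. Suppose that $w\leq w^*\in C_\beta(v)$. A further step with $k=0$ lowers $w$ and keeps $\beta$. A further step with $k\geq1$ replaces $(w,\beta)$ with $(s_\gamma w,\beta+k\gamma^\vee)$, and $s_\gamma w\leq s_\gamma*w^*\in C_{\gamma^\vee}(w^*)$ by part 1.
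\end{proof}

\begin{Lemma}\label{l:left}
Let $\gamma_1,\dots,\gamma_r\in\Phi_+$ and $h=\qp^{-\sum_k\gamma_k^\vee}s_{\gamma_r}\cdots s_{\gamma_1}$. For every $z\in W^+$ there is $z'\leq z$ such that $hz\preceq z'$.
\end{Lemma}

\begin{proof}
We use induction on $r$. Let $h'=\qp^{-\beta}u$ be the element attached to $\gamma_1,\dots,\gamma_{r-1}$. Then $h=h's_\alpha$, where $\alpha=(-u^{-1}\gamma_r,1)$ is a positive affine root.

If $z^{-1}\alpha<0$, then $s_\alpha z<z$, and we apply the induction hypothesis to $h'$ and $s_\alpha z$. Otherwise $\alpha'=-h'\alpha$ lies in $\{\gamma_r\}\times\Z$ and satisfies $(h'z)^{-1}\alpha'<0$. Then $hz=s_{\alpha'}h'z\prec h'z$, and we apply the induction hypothesis to $h'$ and $z$.
\end{proof}

\subsection{Comparison of the two orders}

\begin{Theorem}\label{t:dominant}
Let $x\in W^+$ be spherical and let $y=\qp^\mu w$ with $\mu$ dominant. If $y\preceq x$, then $y\leq x$.
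\end{Theorem}

\begin{proof}
The elements $x'\leq x$ with $y\preceq x'$ are spherical, and their lengths are at least $\ell^\infty(y)$. Replacing $x$ with one of minimal length, we may assume:
\begin{equation}\label{eq:min}
\text{there is no $x'<x$ such that $y\preceq x'$.}
\end{equation}
Write $x=\qp^\nu v$ and $\beta=\nu-\mu\in Q_+^\vee$. We will show that $\beta=0$.

\smallskip\noindent\emph{Step 1. If $\gamma\in\Phi_+$ and $v^{-1}\gamma>0$, then $\langle\nu,\gamma\rangle\geq0$.}
Otherwise $\alpha=(-\gamma,1)$ satisfies $x^{-1}\alpha<0$, so $x'=s_\alpha x<x$. Since $x'^{-1}(-\alpha)<0$, we also have $x\prec x'$. This contradicts \eqref{eq:min}.

\smallskip
By Lemma~\ref{l:normal} there is an increasing chain from $v$, of weight $\leq_Q\beta$, which ends above $w$. Choose one whose weight has minimal height, and let $\gamma_1,\dots,\gamma_r$ be its roots. Put
\[u_k=s_{\gamma_k}\cdots s_{\gamma_1},\qquad\beta_k=\gamma_1^\vee+\dots+\gamma_k^\vee,\qquad x_k=\qp^{\nu-\beta_k}u_kv.\]
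By \eqref{eq:moves}, $y\preceq x_k$ for all $k$.

\smallskip\noindent\emph{Step 2. We have $u_{k-1}^{-1}\gamma_k>0$ for all $k$.}
Otherwise $u_k<u_{k-1}$, so $\qp^{-\beta_{k-1}}u_k\preceq1$. By Lemma~\ref{l:normal} there is $u^*\in C_{\beta_{k-1}}(1)$ above $u_k$, and $u_kv\leq u^**v\in C_{\beta_{k-1}}(v)$. Hence $\qp^{-\beta_{k-1}}u_kv\preceq v$. Continuing with $\gamma_{k+1},\dots,\gamma_r$, we get $\qp^{-(\beta_r-\gamma_k^\vee)}w\preceq v$. By Lemma~\ref{l:normal} this contradicts the choice of the chain.

\smallskip\noindent\emph{Step 3. We have $\langle\nu,\gamma_k\rangle=0$ for all $k$.}
Suppose that $k$ is the first index for which this fails. Then $u_{k-1}$ fixes $\nu$. The root $\gamma=u_{k-1}^{-1}\gamma_k$ is positive by Step 2, and $v^{-1}\gamma>0$ because the chain is increasing. Since $\langle\nu,\gamma\rangle=\langle\nu,\gamma_k\rangle\neq0$, Step 1 gives $\langle\nu,\gamma\rangle\geq1$. The affine root $\alpha=(\gamma,\langle\nu,\gamma\rangle-1)$ is therefore positive, and
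\[x'=s_\alpha x=\qp^{\nu-\gamma^\vee}s_\gamma v<x.\]
Now $x_k=\qp^{-\beta_{k-1}}u_{k-1}x'$. By Lemma~\ref{l:left} there is $x''\leq x'$ with $x_k\preceq x''$, which contradicts \eqref{eq:min}.

\smallskip\noindent\emph{Step 4. If $\alpha_j^\vee\leq_Q\beta-\beta_r$, then $\langle\nu,\alpha_j\rangle\leq0$.}
For such $j$ we have $y\preceq\qp^{\nu-\alpha_j^\vee}v$. Put $x'=\qp^{\nu-\alpha_j^\vee}s_jv$ if $s_jv>v$, and $x'=\qp^\nu s_jv$ otherwise. In both cases $\qp^{\nu-\alpha_j^\vee}v\preceq x'$ by \eqref{eq:moves}. If $\langle\nu,\alpha_j\rangle\geq1$, then $x'<x$ by \eqref{eq:step}, which contradicts \eqref{eq:min}.

\smallskip\noindent\emph{Step 5. Conclusion.}
By Steps 3 and 4, $\beta$ is a sum of coroots $\gamma^\vee$ with $\gamma\in\Phi_+$ and $\langle\nu,\gamma\rangle\leq0$. Let $\lambda$ be the dominant conjugate of $\nu$. Since $W_\lambda$ is finite, there is a longest $v_0\in W$ with $\nu=v_0\lambda$, and $v_0^{-1}$ makes all these roots $\gamma$ negative. As $\mu$ is dominant,
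\[v_0^{-1}\mu\ \leq_Q\ \mu\ \leq_Q\ \nu\ \leq_Q\ \lambda\ \leq_Q\ \lambda-v_0^{-1}\beta=v_0^{-1}\mu.\]
Hence $\mu=\nu$ and $w\leq v$. Since $\mu$ is dominant, the steps \eqref{eq:step} with $k=0$ and $\gamma\in\Phi_+$ leading from $\qp^\mu v$ to $\qp^\mu w$ use positive affine roots. So $y\leq x$.
\end{proof}

\section{Rational curves in the thick flag scheme}\label{s:curves}

The results of this section will also be applied to a larger root datum.

\subsection{The thick flag scheme}

For a field $F\supset\C$, let $\hG(F)$ be the Kac-Moody group completed along the positive roots \cite[Chapter VI]{Ku}. It contains the torus $T$, the pro-unipotent group $\hU$, the Borel subgroup $\hB=T\hU$, the root subgroups $\sx_\gamma(F)$, and the group $U^-$ generated by the negative root subgroups. We put $B^-=TU^-$. For $\Lambda\in X^{++}$, the group $\hG(F)$ acts on $V(\Lambda)\otimes F$, where $V(\Lambda)$ is the integrable module with highest weight vector $v_\Lambda$. We fix lifts of the elements of $W$ and denote them by the same letters.

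Let $\cB^\flat$ be the scheme whose points over a $\C$-algebra $R$ are the families of surjective linear forms $f_\Lambda:V(\Lambda)\otimes R\to R$, for $\Lambda\in X^{++}$, satisfying the \emph{Pl\"ucker relations}: $f_\Lambda\otimes f_{\Lambda'}$ is the composite of $f_{\Lambda+\Lambda'}$ with the projection $V(\Lambda)\otimes V(\Lambda')\to V(\Lambda+\Lambda')$. The torus acts on the right by $f_\Lambda\cdot t=\Lambda(t)^{-1}f_\Lambda$. The \emph{thick flag scheme} is $\cB=\cB^\flat/T$.

The family $(v_\Lambda^*)$ defines a base point $o$ of $\cB^\flat$ and of $\cB$. Let $\Delta_\Lambda$ be the function $f_\Lambda(v_\Lambda)$ on $\cB^\flat$. For $g\in\hG(F)$ put $\Delta_\Lambda(g)=\Delta_\Lambda(go)=v^*_\Lambda(g^{-1}v_\Lambda)$. We use the following standard facts, for which see \cite{Ka}, \cite[\S1]{BFG} and \cite[Chapters VI, VII]{Ku}.

\begin{itemize}
\item[(B1)] We have $\cB^\flat(F)=\hG(F)/U^-(F)$. The locus where all $\Delta_\Lambda$ are invertible is isomorphic to $\hU\times T$.
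\item[(B2)] The scheme $\cB$ is the disjoint union of the strata $\cB^u=\hU uo$, for $u\in W$. The group $U^-_u=U^-\cap u\hU u^{-1}$ has dimension $\ell(u)$, and its action identifies $U_u^-\times\cB^u$ with the open set $u\hU o$. The Schubert cell $\cB_u=U^-uo$ is isomorphic to $U_u^-$, and it meets $\cB^{u'}$ only if $u'\leq u$.
\item[(B3)] The $T$-fixed points of $\cB$ are the points $uo$. The points whose forms $f_\Lambda$ vanish on almost all weight spaces make up the thin flag variety $\bigsqcup_u\cB_u$. The closure of a one-dimensional $T$-orbit in it joins two points $uo$ and $us_\gamma o$, with $\gamma\in\Phi_+$.
\item[(B4)] Let $u<s_ju$ and $h_j(t)=\sx_{\alpha_j}(t)s_j$. The set $\cB^u\cup\cB^{s_ju}$ is stable under $h_j(t)^{\pm1}$. If $z\in\cB^{s_ju}$, then $h_j(t)^{-1}z\in\cB^u$ for all $t\in\C$. If $z\in\cB^u$, then $h_j(t)^{-1}z\in\cB^{s_ju}$ for exactly one $t$.
\end{itemize}

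Let $\qp$ be the coordinate on $\PP^1$, and put $\cO=\C[\![\qp]\!]$ and $\cK=\C(\!(\qp)\!)$. A morphism $\phi:\PP^1\setminus\{0\}\to\cB$ has a lift $\phi^\flat\in\cB^\flat(\C[\qp^{-1}])$, unique up to $T(\C)$. It extends to $\PP^1$ if and only if $\phi^\flat\cdot\qp^{-\beta}\in\cB^\flat(\cO)$ for some $\beta\in Y$. This $\beta$ is the \emph{degree} of $\phi$, and it lies in $Q_+^\vee$.

\begin{Theorem}[Braverman, Finkelberg, Gaitsgory {\cite[\S\S1--2]{BFG}}]\label{t:BFG}
Let $\beta\in Q^\vee_+$. The morphisms $\phi:\PP^1\to\cB$ of degree $\beta$ with $\phi(\infty)=o$ are represented by a smooth connected scheme of finite type, of dimension $2\hgt\beta$.
\end{Theorem}

\subsection{Schubert conditions}

\begin{Definition}
Let $E$ be a smooth irreducible variety. A morphism $p:E\to\cB$ is \emph{good} if, for every $u\in W$, the scheme $p^{-1}(\cB^u)$ is empty, or smooth and irreducible of codimension $\ell(u)$.
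\end{Definition}

\begin{Lemma}\label{l:ev}
Let $\beta\in Q_+^\vee$ and $c\in W$. The scheme $\cM$ of morphisms $\phi:\PP^1\to\cB$ of degree $\beta$ with $\phi(\infty)\in\cB_c$ is a smooth irreducible variety of dimension $2\hgt\beta+\ell(c)$. The evaluation $\mathrm{ev}:\phi\mapsto\phi(0)$ is good.
\end{Lemma}

\begin{proof}
Translation by $U_c^-c$ identifies $\cM$ with the product of $U^-_c$ and the scheme of Theorem~\ref{t:BFG}. For each $u$, the group $U_u^-$ preserves $\cB_c$, so it acts on $\cM$, and $\mathrm{ev}$ is equivariant. By (B2), the open subset $\mathrm{ev}^{-1}(u\hU o)$ of $\cM$ is isomorphic to $U_u^-\times\mathrm{ev}^{-1}(\cB^u)$. The lemma follows.
\end{proof}

\begin{Lemma}\label{l:conv}
If $p:E\to\cB$ is good, then so is the morphism $p_j:E\times\A^1\to\cB$ given by $p_j(e,t)=h_j(t)^{-1}p(e)$.
\end{Lemma}

\begin{proof}
By (B2), $\cB^u$ is locally cut out by $\ell(u)$ coordinates. So the schemes $p^{-1}(\cB^u)$ are smooth of the expected codimension if and only if
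\[dp(T_eE)+\mathfrak n\cdot z=T_z\cB\qquad\text{for all $e\in E$},\]
where $z=p(e)$ and $\mathfrak n$ is the Lie algebra of $\hU$. Translated by $h_j(t)$, the corresponding sum for $p_j$ becomes $dp(T_eE)+\mathfrak g_{\alpha_j}\cdot z+(\operatorname{Ad}h_j(t)\,\mathfrak n)\cdot z$. It contains the sum above, so $p_j$ satisfies the same condition.

It remains to prove irreducibility. Let $u<s_ju$. By (B4), the projection $p_j^{-1}(\cB^{s_ju})\to p^{-1}(\cB^u)$ is bijective. Its source is of pure dimension equal to that of its irreducible target, so the source is irreducible or empty.

The scheme $p_j^{-1}(\cB^u)$ has pure codimension $\ell(u)$. Its part over $p^{-1}(\cB^{s_ju})$ has codimension $\ell(u)+1$, so contains no component. The rest is open in $p^{-1}(\cB^u)\times\A^1$. Hence $p_j^{-1}(\cB^u)$ is irreducible or empty.
\end{proof}

\subsection{Degeneration to chains}

The scheme $\cB$ is not proper, so we construct the degeneration by hand, using Newton polygons.

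\begin{Lemma}\label{l:chain}
Let $\phi:\PP^1\to\cB$ have degree $\beta$, with $\phi(0)\in\cB^u$ and $\phi(\infty)\in\cB^{u'}$. There are $\gamma_1,\dots,\gamma_r\in\Phi_+$ such that $u'=us_{\gamma_1}\cdots s_{\gamma_r}$ and $\sum_k\gamma_k^\vee\leq_Q\beta$.
\end{Lemma}

\begin{proof}
Write the $\Lambda$-component of $\phi^\flat\cdot\qp^{-\beta}$ as $\sum_{n,\nu}\qp^nf_{\Lambda,n,\nu}$, where $0\leq n\leq\langle\beta,\Lambda\rangle$ and $f_{\Lambda,n,\nu}$ is a linear form on $V(\Lambda)_\nu$. Choose $\xi\in Y\otimes\R$ such that the numbers $\langle\xi,\alpha_j\rangle$ are positive and linearly independent over $\mathbb Q$.

For $s\in\R$, let $\phi^s_\Lambda$ be the sum of the non-zero terms $\qp^nf_{\Lambda,n,\nu}$ for which $\langle\xi,\Lambda-\nu\rangle+sn$ is minimal. This minimum exists, and each $n$ occurs in $\phi^s_\Lambda$ with at most one $\nu$. Taking minimal terms commutes with tensor products, so the family $\phi^s=(\phi^s_\Lambda)$ satisfies the Pl\"ucker relations.

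Since $X^{++}$ is finitely generated, for all $s$ outside a finite set every $\phi_\Lambda^s$ is a single term. By (B3) its indices are then $\nu=u(s)\Lambda$ and $n=\langle\beta(s),\Lambda\rangle$, for some $u(s)\in W$ and $\beta(s)\in Y$. For $s\gg0$ we have $(u(s),\beta(s))=(u,0)$, and for $s\ll0$ we have $(u(s),\beta(s))=(u',\beta)$. As $s$ decreases, $n$ cannot decrease, so $\beta(s)$ jumps by elements of $Q_+^\vee$.

Let $s$ be a value at which $(u(s),\beta(s))$ jumps from $(u_1,\beta_1)$ to $(u_2,\beta_2)$ with $u_1\neq u_2$. Then $s\neq0$. By the choice of $\xi$, the pairs $(n,\nu)$ occurring in $\phi^s_\Lambda$ lie on a line, and their weights $\nu$ are distinct. Setting $\qp=1$ in $\phi^s$ therefore gives a point of the thin flag variety whose $T$-orbit is one-dimensional and joins $u_1o$ to $u_2o$. By (B3), $u_2=u_1s_\gamma$ with $\gamma\in\Phi_+$. Both extreme terms of $\phi^s_\Lambda$ attain the minimum, so
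\[s\langle\beta_2-\beta_1,\Lambda\rangle=\langle\xi,u_2\Lambda-u_1\Lambda\rangle=-\langle\xi,u_1\gamma\rangle\langle\gamma^\vee,\Lambda\rangle\qquad\text{for all }\Lambda\in X^{++}.\]
Thus $\beta_2-\beta_1\in Q_+^\vee$ is a non-zero multiple of the indivisible element $\gamma^\vee$, and $\gamma^\vee\leq_Q\beta_2-\beta_1$. Summing over the jumps proves the lemma.
\end{proof}

\section{Open Richardson varieties and application to the Bruhat order}\label{s:main}

\subsection{Definition and comparison with the uncompleted intersections}

\paragraph{Completed Iwahori subgroup}
Let $K\subset\hG(\cK)$ be the stabilizer of all the lattices $V(\Lambda)\otimes\cO$. Let $K'\subset K$ be the group generated by $\hB(\cO)$ and the $\sx_{-\alpha_j}(\cO)$. The Bruhat decomposition and the Iwasawa decomposition in rank one give $\hG(\cK)=K'\hB(\cK)$. Since $K\cap\hB(\cK)=\hB(\cO)$ by (B1), we have $K=K'$. In particular there is a reduction map $K\to\hG(\C)$, written $k\mapsto k(0)$. Let $I$ be the preimage of $\hB(\C)$.

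For the rest of the paper, $x=a\qp^\lambda b$ and $y=c\qp^\mu d$ are elements of $W^+$ in normal form.

\begin{Definition}\label{d:R}
Let $g\in\hG(\cK)$. A \emph{flag of type $y$} for $g$ is a morphism $\sigma:\PP^1\setminus\{0\}\to\cB$ such that
\[\sigma(\infty)\in\cB_c,\qquad g^{-1}\sigma^\flat\cdot\qp^\mu\in\cB^\flat(\cO),\qquad(g^{-1}\sigma)(0)\in\cB^{d^{-1}}.\]
These conditions depend only on $gI$. The \emph{open Richardson variety} $\cR_{x,y}$ is the set of pairs $(gI,\sigma)$ where $g\in IxI$ and $\sigma$ is a flag of type $y$ for $g$.
\end{Definition}

\paragraph{The minimal group}
For a field $\Bbbk$, let $G_{twin}$ be the minimal Kac-Moody group over $\Bbbk[\qp^{\pm1}]$, with its opposite Iwahori subgroups $I_0$ and $I_\infty$, as in \cite{BHR,HP}. We need only the following property, which comes from the description of fixators in \cite[\S5]{Ro}. Let $M$ be the Kostant form over $\Bbbk$ of an integrable module with a highest or lowest weight. Then $I_0$ preserves $M\otimes\Bbbk[\qp]$ and acts modulo $\qp$ through the positive Borel subgroup. Likewise $I_\infty$ preserves $M\otimes\Bbbk[\qp^{-1}]$ and acts modulo $\qp^{-1}$ through the negative one.

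\begin{Proposition}\label{p:compare}
Let $\Bbbk=\C$. If $g\in I_0xI_0\cap I_\infty yI_0$, then $(gI,\sigma)\in\cR_{x,y}$ for some $\sigma$. If $A$ is of finite type, then $(gI,\sigma)\mapsto gI$ is a bijection from $\cR_{x,y}$ onto $(IxI\cap I_\infty yI)/I$.
\end{Proposition}

\begin{proof}
If $g\in i_\infty yI$ with $i_\infty\in I_\infty$, then $\sigma=i_\infty co$ is a flag of type $y$ for $g$. This proves the first assertion.

Assume that $A$ is of finite type and let $(gI,\sigma)\in\cR_{x,y}$. Torsors under $U^-$ over affine schemes are trivial. So we can write $\sigma^\flat=i_\infty co$ and $g^{-1}\sigma^\flat\cdot\qp^\mu=id^{-1}o$ with $i_\infty\in I_\infty$ and $i\in I$. Hence $g\in i_\infty\,cU^-(\cK)c^{-1}\,yI$.

Every affine root $\alpha>0$ with $y^{-1}\alpha<0$ lies in $c\Phi_+\times\Z$. This has two consequences. First, $cU^-(\cK)c^{-1}$ is the product of its intersections with $I_\infty$ and with $yIy^{-1}$, so we can choose $i_\infty$ with $g\in i_\infty yI$. Second, $I_\infty\cap yIy^{-1}\subset cB^-c^{-1}$, so $\sigma=i_\infty co$ is determined by $gI$.
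\end{proof}

If $A$ is not of finite type, there is a non-zero $\beta\in Q_+^\vee$ such that $\langle\beta,\alpha_j\rangle\leq0$ for all $j$ \cite[Theorem 4.3]{Kac}.

\begin{Proposition}\label{p:empty}
Let $\beta$ be such a coweight and let $\lambda$ be dominant and spherical. Then $y=\qp^{\lambda-\beta}$ and $x=\qp^\lambda$ satisfy $y<x$, but $I_0xI_0\cap I_\infty yI_0$ is empty over every field $\Bbbk$. In particular the polynomial $R_{x,y}$ of \cite{HP} is zero.
\end{Proposition}

\begin{proof}
The coweight $\mu=\lambda-\beta$ is dominant, so $y<x$ by \eqref{eq:moves} and Theorem~\ref{t:dominant}. Suppose that the intersection is non-empty. Then $i\qp^{-\lambda}i'=\qp^{-\mu}i_\infty$ for some $i,i'\in I_0$ and $i_\infty\in I_\infty$. Apply both sides to the lowest weight vector of the module $M$ of lowest weight $-\rho$.

The result is a finite sum of terms $\qp^nm$, with $m\in M$ of weight $-\nu$. Order the pairs $(n,-\nu)$ lexicographically, using a total order on weights that refines the dominance order. Elements of $I_0$ do not change the smallest pair occurring in a vector. So the left hand side shows that the smallest pair satisfies $n\geq\langle\lambda,\nu\rangle$. The right hand side shows that every pair satisfies $n\leq\langle\mu,\nu\rangle$. Hence $\langle\beta,\nu\rangle\leq0$. But $\rho-\nu$ is a sum of simple roots, so $\langle\beta,\nu\rangle\geq\hgt\beta>0$, a contradiction.

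Finally, for finite $\Bbbk$ the number $R_{x,y}(|\Bbbk|)$ counts a subset of $(I_0xI_0\cap I_\infty yI_0)/I_0$, by \cite[\S1.2]{HP}.
\end{proof}

\subsection{Adding a node to the Dynkin diagram}

\paragraph{The extended root datum}
Let $\epsilon_j$ be positive integers such that $\epsilon_i\langle\alpha_i^\vee,\alpha_j\rangle$ is symmetric in $i,j$. Put $\wt Y=Y\oplus\Z\zeta\oplus\Z\eta$ and extend the $\alpha_j$ by zero on $\zeta$ and $\eta$. Define a new simple coroot
\[\alpha_\star^\vee=\zeta-\lambda,\]
and fix an integral linear form $\alpha_\star$ on $\wt Y$ such that
\[\langle\alpha_j^\vee,\alpha_\star\rangle=-\langle\lambda,\alpha_j\rangle\prod_{i\neq j}\epsilon_i,\qquad\langle\alpha_\star^\vee,\alpha_\star\rangle=2,\qquad\langle\eta,\alpha_\star\rangle=1.\]
This is again a symmetrizable root datum satisfying our assumptions. We mark the associated objects with a tilde, so $\wt G$ and $\wt U$ denote the completed groups. We write $\sx_{\pm\star}$ for $\sx_{\pm\alpha_\star}$.

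The group $\hG\subset\wt G$ commutes with $\zeta$ and $\eta$, and together they generate a Levi subgroup. We have $\wt U=N\rtimes\hU$, where $N$ is normalized by $\hG$. The group $U^-$ commutes with $\sx_\star$, the group $\hU$ commutes with $\sx_{-\star}$, and the standard lifts of the elements of $W_\lambda$ commute with both. Moreover $K\subset\wt K$ and $N(\cK)\cap\wt K=N(\cO)$.

The top eigenspace of $\eta$ in a highest weight module of $\wt G$ is a module $V(\Lambda)$, and every $\Lambda\in X^{++}$ occurs in this way. Extending linear forms by zero embeds $\cB^\flat$ in $\wt\cB^\flat$ and $\cB$ in $\wt\cB$. The group $\sx_{-\star}$ acts trivially on the images. Let $\Lambda_\star$ be the weight which is $1$ on $\zeta$ and $0$ on $Y$ and $\eta$, and put $\Delta_\star=\Delta_{\Lambda_\star}$. The function $\Delta_\star$ is invariant under $\wt U$ and $\hG$, and its non-vanishing locus in $\wt\cB$ is $N\cB\cong N\times\cB$.

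\paragraph{A computation in rank one}
Let $f\in\cO$ be a uniformizer and put $m_f=\sx_{-\star}(f)s_\star\in\wt K$. With the usual lift of $s_\star$, a computation in $SL_2$ gives
\begin{equation}\label{eq:sl2}
\sx_\star(1/f)\in m_f\,\alpha_\star^\vee(f)\,\sx_{-\star}(\cK).
\end{equation}
Let $N_-=\{n\in N(\C[\qp^{-1}])\mid n(\infty)=1\}$. Since $N$ is pro-unipotent, multiplication $N(\cO)\times N_-\to N(\cK)$ is bijective. For $k\in K$, let $n(k,f)$ be the unique element of $N_-$ of the form $n_+\,k\,\sx_\star(1/f)\,k^{-1}$ with $n_+\in N(\cO)$. By \eqref{eq:sl2},
\begin{equation}\label{eq:key}
n(k,f)\,k\lambda(f)\in\tilde k\,\zeta(f)\,\sx_{-\star}(\cK),\qquad\text{where }\tilde k=n_+km_f\in\wt K.
\end{equation}
The element $n(k,f)$ depends on $f$ only through $f'(0)$. For fixed $k$, these elements form one orbit $O(k)$ under conjugation by $\eta(\C^*)$.

\begin{Lemma}\label{l:orbit}
For $k,k'\in K$, we have $O(k)=O(k')$ if and only if $k\qp^\lambda K=k'\qp^\lambda K$.
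\end{Lemma}

\begin{proof}
Suppose that $n(k,f)=n(k',f')$, and put $g=(k\lambda(f))^{-1}k'\lambda(f')$. By \eqref{eq:key}, some element of $\wt K$ lies in $\zeta(f)\,\sx_{-\star}(\cK)\,g\,\sx_{-\star}(\cK)\,\zeta(f')^{-1}$. Consider the quotient of a highest weight module of $\wt G$ by its lower $\eta$-eigenspaces. This element acts on it as a unit of $\cO$ times $g$. So $g$ stabilizes every lattice $V(\Lambda)\otimes\cO$, and $g\in K$.

For the converse, let $k_0\in K\cap\qp^\lambda K\qp^{-\lambda}$. We must show that conjugation by $k_0$ preserves the set $Z=\bigcup_fN(\cO)\sx_\star(1/f)$.

Let $v\in W$ be such that $k_0(0)o\in\cB^v$. Then $v_\Lambda^*(k_0^{-1}vv_\Lambda)$ is a unit for all $\Lambda\in X^{++}$. The same coefficient of $\qp^{-\lambda}k_0^{-1}\qp^\lambda\in K$ has valuation $\langle\lambda,v\Lambda-\Lambda\rangle$, which must be non-negative. Hence $v\in W_\lambda$. Now $v^{-1}k_0$ and $\qp^{-\lambda}v^{-1}k_0\qp^\lambda$ lie in $K$, and all their minors $\Delta_\Lambda$ are units. By (B1),
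\[k_0=v\,u\,t\,u^-,\qquad u\in\hU(\cO)\cap\qp^\lambda\hU(\cO)\qp^{-\lambda},\quad t\in T(\cO),\quad u^-\in U^-(\cK)\cap K.\]
All four factors normalize $N(\cO)$. The factors $v$ and $u^-$ commute with $\sx_\star$, and $t$ multiplies $f$ by a unit. Finally $u$ commutes with $\sx_{-\star}$ and $u_1=\lambda(f)^{-1}u\lambda(f)$ lies in $K$, so \eqref{eq:sl2} gives
\[u\,\sx_\star(1/f)\,u^{-1}=(u\,m_f\,u_1^{-1}m_f^{-1})\,\sx_\star(1/f).\]
The factor in parentheses lies in $\wt K\cap N(\cK)=N(\cO)$. Thus each of the four factors preserves $Z$.
\end{proof}

\begin{Lemma}\label{l:minimal}
If $g,g'\in Ia\qp^\lambda$ and $gK=g'K$, then $gI=g'I$. Moreover $IxI=Ia\qp^\lambda\hB(\C)bI$.
\end{Lemma}

\begin{proof}
Write $k=g^{-1}g'=\qp^{-\lambda}a^{-1}ia\qp^\lambda$ with $i\in I$. The component of weight $\nu$ of $kv_\Lambda$ is $\qp^{\langle\lambda,\Lambda-\nu\rangle}$ times that of $a^{-1}iav_\Lambda$. It vanishes at $0$ if $\langle\lambda,\Lambda-\nu\rangle>0$. If $\langle\lambda,\Lambda-\nu\rangle=0$ and $\nu\neq\Lambda$, then $a\nu$ is lower than $a\Lambda$ because $a\in W^\lambda$, and the component again vanishes at $0$ because $i(0)\in\hB$. So $k(0)$ stabilizes all highest weight lines, and $k\in I$.

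The second assertion holds because $a\qp^\lambda$ conjugates $\hB(\C)$ into $I$.
\end{proof}

\subsection{Smoothness, irreducibility and dimension}

Put $w=as_\star\in\wt W$. It has length $\ell(a)+1$. It is minimal in $wW$, since $w\alpha_j$ is positive for every $j\in J$. Let
\[S=(\wt U\cap wNw^{-1})\,w\,\cB\ \cong\ (\wt U\cap wNw^{-1})\times\cB,\]
and let $\pi:S\to\cB$ be the second projection. The set $S$ is stable under $\wt T\wt U$, and $\pi^{-1}(\cB^u)=\wt\cB^{wu}$ for $u\in W$. The open set $wN\cB$ is isomorphic to $\wt U^-_w\times S$.

Let $\cM$ be the scheme of morphisms $\phi:\PP^1\to\wt\cB$ of degree $\zeta-\mu=\alpha_\star^\vee+\lambda-\mu$ such that $\phi(\infty)\in\cB_c$. It is empty unless $\mu\leq_Q\lambda$. Let $\cN\subset\cM$ be the subscheme defined by $\phi(0)\in S$.

Let $\phi\in\cN$. Since $\langle\zeta-\mu,\Lambda_\star\rangle=1$, we can normalize $\phi^\flat$ so that its $\Lambda_\star$-component is
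\begin{equation}\label{eq:line}
v_{\Lambda_\star}^*+\qp^{-1}f_1,
\end{equation}
where the form $f_1$ represents $\phi(0)$. As $\phi(0)\in S$, we have $f_1(v_{\Lambda_\star})=0$, and $\tau(\phi)=f_1(wv_{\Lambda_\star})$ is non-zero. The group $\eta(\C^*)$ acts on $\cN$, and $\tau$ has weight one. Hence $\cN\cong\C^*\times\cN_1$, where $\cN_1=\tau^{-1}(1)$. Define $p:\cN_1\to\cB$ by $p(\phi)=\pi(\phi(0))$.

Choose a reduced word $b=s_{j_1}\cdots s_{j_l}$. For $t\in\A^l$ put $h(t)=h_{j_1}(t_1)\cdots h_{j_l}(t_l)$. The map $t\mapsto h(t)I$ is a bijection from $\C^l$ onto $IbI/I$.

\begin{Proposition}\label{p:model}
The set $\cR_{x,y}$ is in bijection with the set of points of the scheme
\begin{equation}\label{eq:model}
\big\{(\phi,t)\in\cN_1\times\A^{\ell(b)}\ \big|\ h(t)^{-1}p(\phi)\in\cB^{d^{-1}}\big\}.
\end{equation}
\end{Proposition}

\begin{proof}
We start with a consequence of \eqref{eq:key}. Let $\sigma:\PP^1\setminus\{0\}\to\cB$ be a morphism, let $g_0=k\lambda(f)$ and let $\phi=n(k,f)\sigma$. Since $\sx_{-\star}$ acts trivially on $\cB^\flat$ and $\zeta$ commutes with $\hG$,
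\begin{equation}\label{eq:transfer}
\phi^\flat=\tilde k\,g_0^{-1}\sigma^\flat\cdot\zeta(f).
\end{equation}
So $\phi$ extends to a morphism of degree $\zeta-\mu$ if and only if $g_0^{-1}\sigma^\flat\cdot\qp^\mu\in\cB^\flat(\cO)$.

\smallskip\noindent\emph{Construction of the map.}
Let $\phi\in\cN_1$. By \eqref{eq:line}, the section $\Delta_\star$ vanishes along $\phi$ only at $0$, and to order one. On $\PP^1\setminus\{0\}$ we can thus write uniquely $\phi=n\sigma$, where $n\in N_-$ and $\sigma$ is a morphism to $\cB$ with $\sigma(\infty)\in\cB_c$.

Write $\phi(0)=u_0wp(\phi)$ with $u_0\in\wt U\cap wNw^{-1}$. The germ of $a^{-1}u_0^{-1}\phi$ at $0$ lies in the open set $s_\star N\cB$. The group $s_\star Ns_\star^{-1}$ is the product of its intersection with $\wt U$ and of $\sx_{-\star}$. Accordingly we write
\[a^{-1}u_0^{-1}\phi=u'\,\sx_{-\star}(f)\,s_\star\,\psi,\]
with $u'\in\wt U(\cO)$, $u'(0)=1$, $f\in\qp\cO$, $\psi\in\cB(\cO)$ and $\psi(0)=p(\phi)$. In this chart $\Delta_\star$ equals $f$ up to a unit, so $f$ is a uniformizer.

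Since $u'(0)=1$, we have $u_0au'a^{-1}=n_+i$ with $n_+\in N(\cO)$ and $i\in I$. So $\phi=n_+ia\,m_f\,\psi$, and \eqref{eq:sl2} shows that $n=n(ia,f)$. Put $g_\phi=ia\lambda(f)\in Ia\qp^\lambda$. By \eqref{eq:transfer}, we have $g_\phi^{-1}\sigma^\flat\cdot\qp^\mu\in\cB^\flat(\cO)$ and $g_\phi^{-1}\sigma=\psi$. Hence the pair
\[\Theta(\phi,t)=(g_\phi h(t)I,\ \sigma)\]
belongs to $\cR_{x,y}$ if and only if $(\phi,t)$ lies in \eqref{eq:model}.

\smallskip\noindent\emph{Injectivity.}
The pair $\Theta(\phi,t)$ determines $\sigma$ and $g_\phi K$. By Lemma~\ref{l:orbit} it determines $\phi=n\sigma$ up to the action of $\eta(\C^*)$. It therefore determines $\phi\in\cN_1$, and then $t$.

\smallskip\noindent\emph{Surjectivity.}
Let $(gI,\sigma)\in\cR_{x,y}$ with $g=ia\qp^\lambda b$ and $i\in I$, and put $\phi=n(ia,f)\sigma$. By \eqref{eq:transfer}, $\phi$ lies in $\cM$. As $\tilde k(0)\in\wt T\wt Uw$, it lies in $\cN$, and for a suitable $f$ it lies in $\cN_1$. Lemma~\ref{l:orbit} gives $g_\phi K=ia\qp^\lambda K$, and Lemma~\ref{l:minimal} gives $g_\phi I=ia\qp^\lambda I$. Hence $gI=g_\phi h(t)I$ for some $t$.
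\end{proof}

We give $\cR_{x,y}$ the scheme structure of \eqref{eq:model}.

\begin{Theorem}\label{t:smooth}
For all $x,y\in W^+$, the scheme $\cR_{x,y}$ is empty, or is a smooth irreducible variety of dimension $\ell(x)-\ell(y)$.
\end{Theorem}

\begin{proof}
Assume that it is non-empty. By Lemma~\ref{l:ev} for the extended root datum, $\cM$ is smooth and irreducible of dimension $2+2\hgt(\lambda-\mu)+\ell(c)$. Its open subset $\mathrm{ev}^{-1}(wN\cB)$ is isomorphic to $\wt U_w^-\times\C^*\times\cN_1$. So $\cN_1$ is smooth and irreducible, of dimension
\[2\hgt(\lambda-\mu)+\ell(c)-\ell(a).\]
For $u\in W$ we have $\C^*\times p^{-1}(\cB^u)\cong\mathrm{ev}^{-1}(\wt\cB^{wu})$ and $\ell(wu)=\ell(w)+\ell(u)$. Since $\mathrm{ev}$ is good, so is $p$. By Lemma~\ref{l:conv}, applied $\ell(b)$ times, the morphism $(\phi,t)\mapsto h(t)^{-1}p(\phi)$ is good. Hence \eqref{eq:model} is smooth and irreducible of dimension
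\[2\hgt(\lambda-\mu)+\ell(c)-\ell(a)+\ell(b)-\ell(d).\]
By \eqref{eq:length} this is $\ell(x)-\ell(y)$.
\end{proof}

The formulas defining $g_\phi$ are algebraic in $\phi$. In finite type, the bijection of Proposition~\ref{p:compare} is thus a bijective morphism onto a smooth complex variety, hence an isomorphism. So we recover the usual open Richardson variety.

\subsection{Non-emptiness and closure relations}\label{ss:order}

We give $\hG(\cK)$ the coarsest topology in which the sets $\{g\mid f(g^{-1}v)\in\cO\}$ are closed. Here $\Lambda\in X^{++}$, $v\in V(\Lambda)\otimes\cK$, and $f$ is a $\cK$-linear form on $V(\Lambda)\otimes\cK$. Left and right translations are homeomorphisms. Since $f(g_1\sx_\gamma(t\qp^n)g_2v)$ is a polynomial in $t$, the maps $t\mapsto g_1\sx_\gamma(t\qp^n)g_2$ are continuous for the Zariski topology on $\C$.

\begin{Theorem}\label{t:order}
Let $x=a\qp^\lambda b$ and $y=c\qp^\mu d$ be in normal form. Consider the following conditions.
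\begin{enumerate}
\item[(i)] $y\leq x$.
\item[(ii)] $IyI\subset\overline{IxI}$.
\item[(iii)] There is $g\in IxI$ such that $\val\Delta_\Lambda(c^{-1}gd^{-1})\leq-\langle\mu,\Lambda\rangle$ for all $\Lambda\in X^{++}$.
\item[(iv)] $\cR_{x,y}\neq\emptyset$.
\end{enumerate}
Each condition implies the next. If $x$ is spherical, they are all equivalent.
\end{Theorem}

\begin{proof}
(i)$\Rightarrow$(ii). We may assume that $y=s_\alpha x$, with $\alpha=(\gamma,n)>0$ and $y^{-1}\alpha>0$. The group $U_\alpha=\sx_\gamma(\C\qp^n)$ lies in $I\cap yIy^{-1}$. For $t\neq0$ we have $\sx_{-\gamma}(t\qp^{-n})\in U_\alpha s_\alpha T(\C)U_\alpha$, so $\sx_{-\gamma}(t\qp^{-n})y\in IxI$. Setting $t=0$ shows that $y\in\overline{IxI}$.

\smallskip
(ii)$\Rightarrow$(iii). Since $\Delta_{\Lambda+\Lambda'}=\Delta_\Lambda\Delta_{\Lambda'}$, the inequalities need only be checked on finitely many generators of $X^{++}$. They therefore define an open set, and this open set contains $y$.

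\smallskip
(iii)$\Rightarrow$(iv). By (B1) we can write $c^{-1}gd^{-1}=u\,\qp^\nu t\,u^-$ with $u\in\hU(\cK)$, $t\in T(\cO)$ and $u^-\in U^-(\cK)$. The inequalities say that $\nu-\mu=\alpha_{j_1}^\vee+\dots+\alpha_{j_m}^\vee$ for some indices $j_k$. Choose distinct points $z_1,\dots,z_m\in\C^*$. We claim that there is $r\in\hU(\C(\qp))$, regular outside $0,z_1,\dots,z_m$, such that:
\begin{itemize}
\item $r=hu$, with $h\in\hU(\cO)$ and $h(0)\in c^{-1}\hU c$;
\item $r\in\hU(\C[\![\qp-z_k]\!])\,\sx_{\alpha_{j_k}}\big(1/(\qp-z_k)\big)$ for each $k$;
\item $r(\infty)\in c^{-1}U^-c$.
\end{itemize}
We construct $r$ by induction along the filtration of $\hU$ by height. At each stage, and for each root $\gamma$ (real or imaginary), we need a rational function with values in $\mathfrak g_\gamma$ and prescribed polar parts at $0,z_1,\dots,z_m$. Its constant term is also prescribed, at $0$ if $c\gamma<0$ and at $\infty$ if $c\gamma>0$. Such a function exists, which proves the claim.

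By \eqref{eq:sl2} for the roots $\alpha_{j_k}$, the element
\[\sigma^\flat=c\,r\,o\cdot\prod_k\alpha_{j_k}^\vee(1-z_k\qp^{-1})^{-1}\]
lies in $\cB^\flat(\C[\qp^{-1}])$, and $\sigma(\infty)\in\cB_c$. Put $g'=chc^{-1}g\in IxI$. Then $g'^{-1}cr=g^{-1}cu=d^{-1}(u^-)^{-1}t^{-1}\qp^{-\nu}$. It follows that $g'^{-1}\sigma^\flat\in d^{-1}o\cdot\qp^{-\mu}T(\cO)$. So $(g'I,\sigma)\in\cR_{x,y}$.

\smallskip
(iv)$\Rightarrow$(i), for $x$ spherical. Let $(\phi,t)$ be a point of \eqref{eq:model}, and define $d_0\in W$ by $p(\phi)\in\cB^{d_0^{-1}}$. By (B4), $d=d_0b'$ for some $b'\leq b$. By Lemma~\ref{l:lifting} it is enough to prove that $c\qp^\mu d_0\leq a\qp^\lambda$.

The point $\phi(0)$ lies in the stratum of $as_\star d_0^{-1}$, and $\phi(\infty)$ lies in the stratum of some $c'\leq c$. Apply Lemma~\ref{l:chain} to $\phi$. At least one root of the resulting chain is outside $\Phi$, since $c'\in W$. At most one is, since $\alpha_\star^\vee$ has coefficient one in the degree of $\phi$. Call this root $\gamma$. Then
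\[as_\star d_0^{-1}\,u_1\,s_\gamma\,u_2=c',\qquad\beta_1+\gamma^\vee+\beta_2\leq_Q\zeta-\mu,\]
where each $u_k\in W$ is a product of reflections whose positive coroots have sum $\beta_k$.

Put $v=d_0^{-1}u_1$. The first equation shows that $s_{v\gamma}\in s_\star W$. Applying this to $\Lambda_\star$ gives $v\gamma=\alpha_\star$. Hence $\gamma^\vee=\zeta-\nu$ with $\nu=v^{-1}\lambda$, and the two relations become
\[avu_2=c',\qquad\mu\leq_Q\nu-\beta_1-\beta_2.\]
Let $z=c'^{-1}a\qp^\lambda=u_2^{-1}\qp^\nu v^{-1}$. Since $d_0=u_1v^{-1}$, the relations \eqref{eq:moves} give
\[\qp^\mu d_0\ \preceq\ \qp^{\nu-\beta_2}v^{-1}=\qp^{-\beta_2}u_2\,z.\]
By Lemma~\ref{l:left}, $\qp^\mu d_0\preceq z'$ for some $z'\leq z$. The element $z'$ is spherical, so $\qp^\mu d_0\leq z$ by Theorem~\ref{t:dominant}. Lemma~\ref{l:lifting} now gives $c\qp^\mu d_0\leq c'z=a\qp^\lambda$.
\end{proof}

Theorems~\ref{t:A} and \ref{t:B} follow from Theorems~\ref{t:smooth} and \ref{t:order}.

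\begin{Remark}\label{r:sharp}
The curve used for (i)$\Rightarrow$(ii) lies in $G_{twin}$. So for $\Bbbk=\C$ and $x$ spherical, $I_0yI_0$ lies in the closure of $I_0xI_0$ if and only if $y\leq x$. The closure relations thus need no completion.

The hypothesis on $x$ is needed. In affine type, let $\beta\in Q_+^\vee$ be non-zero and central, and take $x=1$ and $y=\qp^{-\beta}$. Then (iii) holds with $g=1$, although no element lies strictly below $1$.
\end{Remark}

\subsection{The corresponding $R$-polynomials}

Let $\widehat R_{x,y}\in\Z[q^{1/2}]$ be the virtual Poincar\'e polynomial of $\cR_{x,y}$, normalized so that $\A^1$ has polynomial $q$. In finite type it is the classical polynomial $R_{x,y}$.

\begin{Corollary}\label{c:R}
Let $x,y\in W^+$ with $x$ spherical.
\begin{enumerate}
\item If $y\not\leq x$, then $\widehat R_{x,y}=0$. If $y\leq x$, then $\widehat R_{x,y}$ is monic of degree $\ell(x)-\ell(y)$ in $q$.
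\item If $s\in W$ is a simple reflection and $xs>x$, then
\[\widehat R_{xs,y}=\begin{cases}\widehat R_{x,ys}&\text{if }ys<y,\\ (q-1)\widehat R_{x,y}+q\,\widehat R_{x,ys}&\text{if }ys>y.\end{cases}\]
\end{enumerate}
\end{Corollary}

\begin{proof}
Part 1 follows from Theorems~\ref{t:smooth} and \ref{t:order}. For part 2, extend the reduced word of $b$ by $s$, and forget the last coordinate of $t$ in \eqref{eq:model}. If $ys<y$, then by (B4) this gives a bijective morphism $\cR_{xs,y}\to\cR_{x,ys}$. If $ys>y$, then $\cR_{xs,y}$ is the disjoint union of two pieces. One is $\cR_{x,ys}\times\A^1$. The other is the complement in $\cR_{x,y}\times\A^1$ of a closed subvariety that maps bijectively onto $\cR_{x,y}$. The formula follows from the additivity of virtual Poincar\'e polynomials.
\end{proof}

\end{document}
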